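# Global existence and finite-time blow-up in the Riemann problem for the Kaup–Boussinesq equation with positive dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modulation theory divides the Riemann problem for the positive-dispersion Kaup–Boussinesq system into six cases. In the last one, a fast collision of two flows, simulations have shown an unexplained instability. We solve the Riemann problem exactly and prove that its solution is unique. The solution stays real-analytic for all positive times if and only if $u_L-u_R\le 2(\sqrt{h_L}+\sqrt{h_R})$, where $h_{L,R}$ and $u_{L,R}$ are the initial depths and velocities. Beyond this threshold it blows up in finite time. For positive depths we obtain upper and lower bounds of the same order for the blow-up time. Smoothing the initial step does not prevent the breakdown, and a sufficiently fast impermeable piston also produces a singularity.

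**Dispersion usually replaces wave breaking by an oscillating shock. In the Kaup–Boussinesq model with positive dispersion this mechanism has a sharp limit, although every uniform flow of positive depth is linearly stable. Two streams that meet below a critical relative velocity give a flow that is smooth forever. Above that velocity a singularity forms, after a time which near the threshold is inversely proportional to the excess velocity.**

## I. Introduction

The decay of an initial discontinuity is a basic problem of dispersive hydrodynamics. It is usually treated with Whitham's modulation equations [1], following Gurevich and Pitaevskii [2]; see Ref. [3] for a review. For the defocusing nonlinear Schrödinger (NLS) equation this approach gives six wave patterns [4], which have since been confirmed by Riemann–Hilbert analysis [5–7]. Modulation theory presupposes, however, that a smooth solution exists at all times.

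We examine this assumption for the Kaup–Boussinesq (KB) system [8] with positive dispersion,
$$
h_t+(hu)_x-\tfrac14u_{xxx}=0,\qquad u_t+uu_x+h_x=0, \tag{1}
$$
with the initial data
$$
(h_0,u_0)=(h_L,u_L)\ \text{ for }x<0,\qquad (h_0,u_0)=(h_R,u_R)\ \text{ for }x>0, \tag{2}
$$
where $h_L,h_R\ge0$. Congy, Ivanov, Kamchatnov and Pavloff [9] classified the resulting flows by the relative position of the intervals
$$
G_j=[\lambda_-^j,\lambda_+^j],\qquad \lambda^j_\pm=u_j/2\pm\sqrt{h_j},\qquad j=L,R.
$$
In their case (A), $G_L$ lies to the left of $G_R$. In cases (B)–(E) the intervals intersect. In case (F), $G_L$ lies to the right of $G_R$, so that
$$
\delta=\lambda_-^L-\lambda_+^R=\tfrac12(u_L-u_R)-\sqrt{h_L}-\sqrt{h_R} \tag{3}
$$
is positive. Their modulation solutions describe cases (A)–(E); see also Ref. [10]. In case (F) their simulations became unstable, and they ascribed this to a dynamical instability of two overlapping shocks.

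The rigorous theory of (1) concerns perturbations of a single constant state. Sattinger and Szmigielski [11] proved global existence under restrictions on the scattering data. Angulo [12] proved local well-posedness, and global existence near a solitary wave. Klein and Saut [13] survey the subject. Maulén and Muñoz [14] prove asymptotic stability of solitary waves in a range of speeds, and point out the lack of blow-up theorems for this family of Boussinesq systems. None of these results covers the data (2).

We first specify what a solution is. The first equation (1) provides a mass function $M$ with $M_x=h$ and $M_t=\frac14u_{xx}-hu$. Put $b=M-\int_0^xh_0\,dx$. A real smooth solution on $\mathbb R\times(0,T)$ is called *admissible* if, for some choice of $M$, one has $u\to u_0$ and $b\to0$ as $t\to0$ for each $x\ne0$, and
$$
|u|+|b|+\sqrt t\,\bigl(|h|+|u_x|\bigr)\le K \tag{4}
$$
on every strip $0<t\le T'<T$. Here and below $K$ denotes a constant that may change from line to line. The rate $t^{-1/2}$ is already present in the linearized problem. No decay in $x$ is assumed.

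We shall prove the following.

**(i)** The problem (1), (2) has a unique maximal admissible solution. It is real-analytic for $0<t<T^*$ and is given by Eq. (16) below.

**(ii)** The lifespan $T^*$ is infinite if and only if $\delta\le0$.

**(iii)** If $\delta>0$, then $\int_{-\ell}^{\ell}(|h|+u^2)\,dx\to\infty$ as $t\to T^*$ for some finite $\ell$. With $d_j=\delta/2+2\sqrt{h_j}$ and an absolute constant $K$,
$$
\frac{1}{K(d_L+d_R)^2}\le T^*\le K\,\frac{1+|\ln(d_L/d_R)|}{\delta\sqrt{d_Ld_R}}. \tag{5}
$$
If both depths are positive, then for all $\delta>0$, with $K$ depending only on the depths,
$$
\frac{1}{K\,\delta(1+\delta)}\le T^*\le\frac{K}{\delta(1+\delta)}. \tag{6}
$$

**(iv)** If $\delta>0$, smooth data that coincide with (2) outside a bounded interval admit no global smooth solution approaching the two constant states rapidly as $|x|\to\infty$.

Several of our tools are borrowed. The construction of a flow from Weyl functions and Toeplitz operators follows ideas of Segal and Wilson [15] and Kotani [16]. The cross-shaped contour and the small-norm estimates are those of Deift and Zhou [17]. The identity used in case (A) is a variant of the vanishing lemmas of Refs. [11,18], and the use of a positive eigenfunction comes from the theory of the Miura map [19]. Criterion (ii) resembles McKean's ordering criterion for the Camassa–Holm equation [20].

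## II. The linear problem and its characteristics

In this section we assume that an admissible solution is given. The system (1) is the compatibility condition of [8]
$$
\psi_{xx}=\mathcal A\psi,\qquad \psi_t=-\tfrac12\mathcal B_x\psi+\mathcal B\psi_x,\qquad
\mathcal A=h-(\lambda-\tfrac u2)^2,\qquad \mathcal B=-(\lambda+\tfrac u2). \tag{7}
$$
We put
$$
\theta=\lambda x-\lambda^2t,\qquad k_j=\sqrt{(\lambda-\lambda^j_-)(\lambda-\lambda^j_+)}\sim\lambda ,
$$
with the cut on $G_j$. On the real axis we take limits from the upper half-plane $\mathbb C_+$. For rows $v=(v_1,v_2)$ we write
$$
v_j^\pm=v_1\pm ik_jv_2,\qquad v\wedge\tilde v=v_1\tilde v_2-v_2\tilde v_1 .
$$

### A. Normalization at $t=0$ and transport

In terms of $\chi=\psi_x-b\psi$, Eqs. (7) give
$$
\chi_x=\bigl[h_0-(\lambda-\tfrac u2)^2-b^2\bigr]\psi-b\chi,\qquad
\chi_t=(hu+\mathcal B\mathcal A)\psi-\tfrac14u_x\psi_x-b\psi_t .
$$
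The term $u_{xx}$ has cancelled. By (4), the vector $\Psi=(\psi,\chi/(1+|\lambda|))$ satisfies
$$
|\Psi_t|\le K(|\lambda|^2+t^{-1/2})|\Psi| \tag{8}
$$
uniformly in $x$. Hence $\Psi$ has a limit at $t=0$, which determines it. By dominated convergence this limit solves the spatial equation with coefficients $(h_0,u_0)$.

Let $C$ and $S$ be the solutions with $(\psi,\chi)=(1,0)$ and $(0,1)$ at $x=t=0$. They are entire in $\lambda$, of order at most two, and real for real $\lambda$. Moreover $CS_x-SC_x=1$. We set
$$
\psi_+=C+ik_RS,\qquad \psi_-=C-ik_LS .
$$
At $t=0$ we have $\psi_+=e^{ik_Rx}$ for $x\ge0$ and $\psi_-=e^{-ik_Lx}$ for $x\le0$. By (8), for $\lambda\in\mathbb C_+$ the functions $\psi_\pm$ and their $x$-derivatives decay exponentially as $x\to\pm\infty$ at every time.

For real $\lambda$ we call the solutions of $\dot X=\lambda+u(X,t)/2$ the $\lambda$-*characteristics*. The Lipschitz constant of $u$ is integrable in time, so exactly one of them passes through each point, including points with $t=0$. Along it $\dot\psi=u_x\psi/4$. Therefore
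$$
\psi(x,t,\lambda)=\rho\,\psi(a,0,\lambda), \tag{9}
$$
where $a=a(x,t,\lambda)$ is the starting point of the characteristic and $\rho>0$ is the same for all solutions $\psi$. The function $a$ increases with $x$. It is nonincreasing in $\lambda$, since at a crossing the characteristic with the larger $\lambda$ is the faster one.

### B. Large values of the spectral parameter

Fix $x$ and $t>0$, and let $Q_1,\dots,Q_4$ be the four quadrants with vertex $\lambda_s=x/2t$. Then $\operatorname{Im}\theta\ge0$ in $Q_2\cup Q_4$, and $\operatorname{Im}\theta\le0$ in $Q_1\cup Q_3$.

Let $\mathcal V_n(x,t)$ be the space of entire rows $v(\lambda)$ such that, as $\lambda\to\infty$,
$$
\begin{gathered}
|v_1|+|\lambda v_2|=O\bigl(|\lambda|^ne^{|\operatorname{Im}\theta|}\bigr),\\
v_L^-,\ v_R^+,\ v_R^-,\ v_L^+=O\bigl(|\lambda|^ne^{-|\operatorname{Im}\theta|}\bigr)\quad\text{in }Q_1,\ Q_2,\ Q_3,\ Q_4\text{ respectively}.
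\end{gathered} \tag{10}
$$
These spaces depend only on $(x,t)$ and the four constants in (2). We claim that
$$
(C,S)\in\mathcal V_0,\qquad (C_x,S_x)\in\mathcal V_1. \tag{11}
$$

Take $\psi=\psi_+$ and large $\lambda$ with $\pi/8\le\arg\lambda\le7\pi/8$. Put $y=\operatorname{Im}\lambda$, $z=\lambda-u/2$, $p=\psi_x+iz\psi$ and $q=\psi_x-iz\psi$. Then
$$
p_x=izp+(h-\tfrac i2u_x)\psi,\qquad q_x=-izq+(h+\tfrac i2u_x)\psi,\qquad \psi=\frac{p-q}{2iz}.
$$
The terms containing $h$ and $u_x$ are bounded by $\eta(|p|+|q|)$, with $\eta=K/(|\lambda|\sqrt t)$. For $t\ge|\lambda|^{-2}$ we have $\kappa=2\eta/y\le1/2$, and
$$
\partial_x(|q|-\kappa|p|)\ge y|q|+\kappa y|p|-\tfrac32\eta(|p|+|q|)\ge0 .
$$
Since $p$ and $q$ vanish at $x=+\infty$, it follows that $|q|\le\kappa|p|$. Thus $\psi_x/\psi=iz+O(\eta)$, and (7) gives
$$
\partial_t\ln\psi=-i\lambda^2+O(t^{-1/2}).
$$
Initially $\Psi=O(e^{i\lambda x})$, and on $0\le t\le|\lambda|^{-2}$ it grows at most by a bounded factor, by (8). Hence $\psi_+=O(e^{i\theta})$ in the sector. In the same way $\psi_-=O(e^{-i\theta})$ there, and conjugation gives the corresponding bounds in the lower sector.

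Two sectors of opening $\pi/4$ remain. For $v=(C,S)$, the bounds just proved show that $v_R^\pm e^{\mp i\theta}$ are bounded on both sides of the left sector, and $v_L^\pm e^{\mp i\theta}$ on both sides of the right one. These functions have order at most two, so the Phragmén–Lindelöf principle bounds them inside. The $x$-derivatives obey the same bounds with an extra factor $\lambda$. This proves (11).

## III. Key elements of the exact solution

We now work with the spaces $\mathcal V_n$ without assuming that a solution exists. A point $(x,t)$ with $t>0$ is called *regular* if $\mathcal V_{-1}(x,t)=\{0\}$, and *singular* otherwise. The spaces are invariant under $v\mapsto\overline{v(\bar\lambda)}$, so they are spanned by elements that are real on the real axis. We call these elements real.

If $v\in\mathcal V_n$ and $\tilde v\in\mathcal V_{n'}$, then $v\wedge\tilde v$ is a polynomial of degree at most $n+n'-1$. Indeed, in $Q_2$ it equals $v_R^+\tilde v_2-v_2\tilde v_R^+=O(\lambda^{n+n'-1})$, and the other quadrants are alike.

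Call a pair $v\in\mathcal V_0$, $\tilde v\in\mathcal V_1$ with $v\wedge\tilde v=1$ a *frame*. Any row $v'$ then equals $(v'\wedge\tilde v)v+(v\wedge v')\tilde v$. Hence a point with a frame is regular and has $\mathcal V_0=\mathbb Cv$.

By (11), **an admissible solution can exist only on a strip of regular points, and it is unique there.** For uniqueness, note that $\mathcal V_0$ determines $S/C$, hence $C^{-2}=(S/C)_x$, and hence $\mathcal A=C_{xx}/C$.

### A. Reduction to a Toeplitz operator

Put $r=(k_R-k_L)/(k_R+k_L)=O(1/\lambda)$, so that
$$
(1+r)v_L^\pm=v_R^\pm+rv_R^\mp . \tag{12}
$$
Let $\Gamma$ consist of the two lines of slope $\pm1$ through a large point $c>0$. They bound four sectors, called east, north, west and south. The west sector contains $0$ and both cuts, and $|r|\le1/2$ outside it. Define
$$
\Phi=\begin{pmatrix}1&1\\ ik_R&-ik_R\end{pmatrix},\qquad
P=\begin{pmatrix}1&0\\0&1/\lambda\end{pmatrix}\Phi,\qquad
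U=\begin{pmatrix}1&r_1\\ r_2&1\end{pmatrix},\qquad
E=\begin{pmatrix}e^{i\theta_R}&0\\0&e^{-i\theta_R}\end{pmatrix}.
$$
Here $r_1=r$ in the north and east sectors, $r_2=r$ in the south and east sectors, and they vanish elsewhere. The phase is
$$
\theta_R=k_R\bigl[x-(\lambda+\tfrac{u_R}2)t\bigr]=\theta+\theta_0-\frac{h_R(x-u_Rt)}{2\lambda}+O(\lambda^{-2}),
$$
with $\theta_0$ real and independent of $\lambda$.

Let $Y=PEUE^{-1}P^{-1}$, and let $J=Y_-^{-1}Y_+$ be its jump on $\Gamma$. On each ray $P^{-1}JP$ is triangular, with diagonal $1+O(\lambda^{-2})$ independent of $(x,t)$. Its off-diagonal entry is $O(1/\lambda)$ times whichever of $e^{\pm2i\theta_R}$ decays along that ray.

We use the standard small-norm theory [17]. If $J-I\in L^1\cap L^2$ and $\|J-I\|_\infty$ is small, a Neumann series solves $N_+=N_-J$, with
$$
N(\lambda)=I+\frac1{2\pi i}\int\frac{N_-(J-I)}{s-\lambda}\,ds,\qquad \|N_--I\|_2\le K\|J-I\|_2 . \tag{13}
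$$
Near any given $(x,t)$ we apply this to the part of $\Gamma$ outside a sufficiently large disc. Because $J$ is analytic, the rays can be deformed, and $N=I+N_1/\lambda+o(1/\lambda)$ uniformly in direction. Because the dependence of $J$ on $(x,t)$ enters through terms with Gaussian decay, $N$ is analytic in $(x,t)$ and the expansion can be differentiated.

The matrix $\Lambda=\Phi UE^{-1}P^{-1}N^{-1}$ has no jumps. It is analytic and invertible for large $|\lambda|$, and $\det\Lambda\sim\lambda$. With $g=v\Lambda$ we have
$$
(v_R^+,v_R^-)\,UE^{-1}=gNP . \tag{14}
$$
By (12), the row $(v_R^+,v_R^-)U$ consists, up to factors $1+r$, of the two functions in (10) assigned to the quadrants that meet the sector at infinity. Therefore an entire row $v$ lies in $\mathcal V_n$ exactly when $g=O(\lambda^n)$. Three consequences follow.

• *Limits at infinity.* For real $v\in\mathcal V_0$ the row $g$ is analytic at infinity. By (12) and (14), $v_j^+e^{-i\theta}\to f$ and $v_j^-e^{i\theta}\to\bar f$ for some number $f$. Each limit is uniform in the quadrant assigned to that function and in the two adjacent ones. Moreover $f=0$ exactly when $v\in\mathcal V_{-1}$.

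• *Closedness.* Membership in $\mathcal V_n$ means that the Fourier coefficients of $v\Lambda$ of index above $n$ vanish on a large circle. It is therefore preserved when $(x,t)$ converges and $v$ converges locally uniformly. By Montel's theorem, a limit of points whose frames are locally bounded in $\lambda$ has a frame, and so is regular.

• *Openness.* The space $\mathcal V_0$ is the kernel of the Toeplitz operator with symbol $\Lambda/\lambda$ on that circle. A Toeplitz operator with continuous invertible symbol is Fredholm, with index equal to minus the winding number of the determinant [21]. Here the index is one. For $v,\tilde v\in\mathcal V_0$ we have $v\wedge\tilde v=0$, so $g(\infty)$ and $\tilde g(\infty)$ are parallel. At a regular point the kernel is thus one-dimensional and the operator is onto. At nearby points the kernel remains one-dimensional and depends analytically on $(x,t)$. These points are regular, since a nonzero $v\in\mathcal V_{-1}$ would give two independent elements $v$ and $\lambda v$ of $\mathcal V_0$.

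### B. Reconstruction of the flow

Near a regular point choose a real $v\in\mathcal V_0$ with $f=e^{-i\phi/2}$, where $\phi$ is real. By (14), as $\lambda\to-\infty$,
$$
\psi=v_R^+=e^{i\theta-i\phi/2}\Bigl(1+\frac{w}{\lambda}+o(1/\lambda)\Bigr), \tag{15}
$$
and this expansion can be differentiated. The coefficient $w(x,t)$ does not depend on the normalization of $v$. We show that
$$
u=u_R+4\operatorname{Re}w,\qquad M=-2\operatorname{Im}w,\qquad h=M_x \tag{16}
$$
solve (1).

Differentiating (14) gives $v_x\in\mathcal V_1$ and $v_{xx},v_t\in\mathcal V_2$. In particular $v\wedge v_x$ is independent of $\lambda$. Put $m=\psi_x/\psi$. Then
$$
k_R\,v\wedge v_x=|\psi|^2\operatorname{Im}m=\lambda+2\operatorname{Re}w-\phi_x/2+o(1).
$$
Hence $v\wedge v_x=1$ and $\phi_x=u$. With $z=\lambda-u/2$, we have $m=iz+w_x/\lambda+o(1/\lambda)$.

Expand $v_{xx}$ and $v_t$ in the frame $(v,v_x)$ and use the constancy of $v\wedge v_x$. This gives the two equations (7) with some polynomials $\mathcal A$ and $\mathcal B$. The relations $\mathcal A=m_x+m^2$ and $\psi_t/\psi=-i\lambda^2+O(1)$ identify them as $h-z^2$ and $-(\lambda+u/2)$.

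The equation $m^2=\mathcal A-m_x$ now improves the expansion of $m$ to
$$
m=iz+\frac{w_x}z+\frac{iw_{xx}}{2\lambda^2}+o(\lambda^{-2}).
$$
The terms of order $1/\lambda$ in $\psi_t/\psi=u_x/4-(\lambda+u/2)m$ then give
$$
w_t+uw_x+\tfrac i2w_{xx}=0 .
$$
The real part is the second equation (1). The imaginary part is $M_t=\frac14u_{xx}-hu$, which implies the first.

### C. Short times and large distances

Let $x\ge0$ and $t\le T'$. Choose
$$
c=\frac{x}{2t}+\frac1{\sqrt t},\qquad \varepsilon=\frac1{c\sqrt t}.
$$
For large $c$, the difference $\theta_R-\theta-\theta_0=O((x+t)/c)$ is bounded on $\Gamma$. Also $\theta=\theta(c)-2\sqrt t(\lambda-c)-t(\lambda-c)^2$. Therefore
$$
|J-I|\le K\bigl(c^{-1}e^{-t|\lambda-c|^2}+|\lambda|^{-2}\bigr),\qquad |J_x|\le Ke^{-t|\lambda-c|^2}.
$$
For $c\ge c_0(T')$ we can thus use (13) on the whole of $\Gamma$. We have $\|J-I\|_2\le Kc^{-1}t^{-1/4}$, and differentiation of the integral equation gives $\|\partial_xN_-\|_2\le Kt^{-1/4}$. It follows that
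$$
|N_1|+c|N(0)-I|\le K\varepsilon,\qquad |\partial_xN_1|+c|\partial_xN(0)|\le Kt^{-1/2}.
$$

In this situation $YN^{-1}$ is entire with determinant one. So is $\Phi E^{-1}\Phi^{-1}$, which is even in $k_R$. Hence
$$
\Lambda=(\Phi E^{-1}\Phi^{-1})\operatorname{diag}(1,\lambda)\,YN^{-1}
$$
is entire, and Liouville's theorem shows that the point is regular. The space $\mathcal V_0$ is spanned by $g\Lambda^{-1}$ with the constant row $g=(1,0)N(0)^{-1}$, a choice that removes the pole at $\lambda=0$. Equation (14) gives
$$
w+\tfrac i2h_R(x-u_Rt)=\frac{g(N_1p_0+p_1)}{gp_0},\qquad p_0=\binom1i,\quad p_1=\binom0{-iu_R/2}.
$$
Consequently
$$
|u-u_R|+|M-h_R(x-u_Rt)|\le\frac{K\sqrt t}{\sqrt t+|x|},\qquad |h|+|u_x|\le\frac K{\sqrt t}. \tag{17}
$$

The reflection $(x,\lambda,v_2)\to(-x,-\lambda,-v_2)$ exchanges $L$ and $R$ and reverses the two velocities. By (14), $(1+r)v_L^+$ has the expansion (15) as $\lambda\to+\infty$. The reflection therefore sends $w$ to $(u_L-u_R)/4-w$, that is, $(u,M)$ to $(-u,-M)$. So (17) holds for $x\le0$ with $L$ in place of $R$.

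Let $T^*$ be the infimum of the times of singular points. Those with $t\le T'$ lie in the compact set $|x|/2t+t^{-1/2}\le c_0$. Hence $T^*>0$, and if $T^*$ is finite there is a singular point at that time. By (17), the solution (16) is admissible for $t<T^*$, and no admissible solution exists on a longer interval. This proves (i).

If all $|\lambda_\pm^j|\le1$, the constants above are absolute for $T'=1$. Galilean invariance and the scaling $(\lambda,x,t)\to(s\lambda,x/s,t/s^2)$ then give the lower bound in (5).

### D. Breakdown and continuation

Suppose that $T^*<\infty$, and let $(-\ell,\ell)$ contain all the singular points at that time. The frame $(C,S)$, $(C_x,S_x)$ extends smoothly across the regular points.

• *The norm in (iii) diverges.* Otherwise $\mathcal A$ would be bounded in $L^1(-\ell,\ell)$ along a sequence $t\to T^*$. Integrating (7) from $x=\ell$ would bound the frame on the whole interval. By closedness, no point would be singular.

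• *Continuation principle.* Let $(x_1,T^*)$ and $(x_2,T^*)$ be regular, and let $\gamma$ be real. Suppose that on each compact subinterval of $(x_1,x_2)$ the function $C(\cdot,t,\gamma)$ has no zeros for $t$ close enough to $T^*$. Then the whole segment between the two points is regular.

To prove this, move the endpoints slightly inward through regular points so that $C(x_i,T^*,\gamma)\ne0$. The Riccati equation for $m=C_x/C$ at $\lambda=\gamma$ gives
$$
\int_{x_1}^{x_2}\bigl[m^2+(\gamma-\tfrac u2)^2\bigr]dx=\bigl[M-m\bigr]_{x_1}^{x_2},
$$
and the right side is bounded as $t\to T^*$. For any $\lambda$, the rows $v=(C,S)$ and $\tilde v=v_x-mv$ form a frame and satisfy
$$
v_x=mv+\tilde v,\qquad \tilde v_x=-m\tilde v-(\lambda-\gamma)(\lambda+\gamma-u)v .
$$
The coefficients are bounded in $L^1(x_1,x_2)$. The frame therefore stays bounded, and closedness applies.

## IV. Classification of the solutions by their lifespan

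### A. Cases (A)–(E): global existence

**(A)** Here $\lambda_+^L<\lambda_-^R$. We first consider the wedge $\lambda_+^L\le\lambda_s\le\lambda_-^R$, which is the empty region of the hydrodynamic approximation. For real $v\in\mathcal V_0$ put
$$
\Pi(y)=\tfrac12\sum_\pm v_R^\pm(\lambda_s+iy)\,v_L^\mp(\lambda_s-iy).
$$
For $\operatorname{Im}y>0$ the first argument lies to the left of $G_R$ and the second to the right of $G_L$, so $\Pi$ is analytic. Since $\theta(\lambda_s+iy)=\theta(\lambda_s-iy)$, the exponentials cancel and $\Pi\to|f|^2$ at infinity.

For real $y$ we have $\Pi=|v_1|^2+k_R\bar k_L|v_2|^2$, evaluated at $\lambda_s+iy$. Integrate $\Pi/y$ around the upper half-plane, with an indentation at zero, and take the imaginary part. The result is
$$
\bigl(v_1^2+k_Rk_Lv_2^2\bigr)(\lambda_s)=|f|^2+\frac1\pi\int_{-\infty}^\infty\frac{\operatorname{Im}(k_R\bar k_L)}{y}\,|v_2|^2\,dy. \tag{18}
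$$
The weight in the integral is positive, because $0<\arg k_L<\arg k_R<\pi$ in $\mathbb C_+$. On the left side, $k_Rk_L\le0$.

If $v'\in\mathcal V_{-1}$ is real, apply (18) to $v=(\lambda-\lambda_s)v'$. It gives $v_2\equiv0$, and then $v_1\equiv0$ by (10) and Liouville's theorem. So the wedge is regular. Applied to $v=(C,S)$, for which $|f|=1$, Eq. (18) gives $C(x,t,\lambda_s)^2\ge1$.

Now take $\gamma=\lambda_-^R$. We have just shown that $C(x,t,\gamma)\neq0$ on the edge $x=2\gamma t$ of the wedge. By (9), a zero to the right of this edge would lie on a characteristic consisting of zeros. That curve could not meet the edge, so it would start at some $a\ge0$. But $C(a,0,\gamma)=1$ there. Hence there are no such zeros.

The same argument with $\gamma=\lambda_+^L$ applies on the left. If $T^*$ were finite, the continuation principle would exclude singular points on both sides of the wedge at that time. Thus $T^*=\infty$.

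**(B)–(E)** In these cases, and on their boundaries, there is a point $\gamma\in G_L\cap G_R$. Initially $\mathcal A(\gamma)\ge0$ on both half-lines, so $C(x,0,\gamma)\ge1$. By (9), $C(x,t,\gamma)$ stays positive, and the continuation principle gives $T^*=\infty$.

### B. Case (F): blow-up

Write $G_R=[\lambda_1,\lambda_2]$ and $G_L=[\lambda_3,\lambda_4]$, so that $\lambda_3-\lambda_2=\delta>0$. On the intermediate interval $k_L<0<k_R$. The spatial equation (7) is a stationary Klein–Gordon equation, and this interval is its Klein zone. Its midpoint $\lambda_*$ satisfies $\lambda_*-\lambda_1=d_R$ and $\lambda_4-\lambda_*=d_L$.

Let $X(t)$ be the $\lambda_*$-characteristic that starts at the origin. For $t<T^*$ we study
$$
\mathcal R(\lambda)=\frac{\psi_+(X(t),t,\lambda)}{\psi_-(X(t),t,\lambda)} .
$$
At the point $(X(t),t)$ we have $a\ge0$ for $\lambda\le\lambda_*$ and $a\le0$ for $\lambda\ge\lambda_*$.

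• *Neither $\psi_+$ nor $\psi_-$ vanishes in the closed upper half-plane.* On $G_R$, Eq. (9) gives
$$
\psi_+=\rho\,e^{-|k_R|a}>0,\qquad \operatorname{Re}\psi_-=C=\rho\cosh(|k_R|a)>0. \tag{19}
$$
Symmetric formulas hold on $G_L$. For real $\lambda\notin G_R$ we have $\psi_+\ne0$, because $k_R$ is real and nonzero and $C,S$ have no common zero.

Suppose that $\psi_+(X,t,\lambda)=0$ for some $\lambda\in\mathbb C_+$. With this $\psi_+$ fixed, consider the real quadratic polynomial
$$
\mathcal Q(\nu)=\int_X^\infty\Bigl(|\partial_x\psi_+|^2+\bigl[h-(\nu-\tfrac u2)^2\bigr]|\psi_+|^2\Bigr)dx .
$$
Integration by parts gives $\mathcal Q(\lambda)=0$. The leading coefficient is negative and the roots are not real, so $\mathcal Q<0$ on the real axis. However, $C(x,t,\lambda_2)>0$ for $x\ge X$ by (9). A positive solution makes the Dirichlet form nonnegative, by Jacobi's identity, so $\mathcal Q(\lambda_2)\ge0$. This is a contradiction. The function $\psi_-$ is treated in the same way.

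• *The boundary values of $\mathcal R$ obey bounds independent of time.* In the Klein zone, $\operatorname{Re}(\psi_+\bar\psi_-)=C^2+|k_Lk_R|S^2>0$. Together with (19) and its counterpart on $G_L$, this gives
$$
|\arg\mathcal R|\le\pi/2\quad\text{on }[\lambda_1,\lambda_4] \tag{20}
$$
for the continuous branch with $\arg\mathcal R(\lambda_*)=0$. Outside the cuts, $|\mathcal R|^2=(C^2+k_R^2S^2)/(C^2+k_L^2S^2)$. Hence
$$
\bigl|\ln|\mathcal R|\bigr|\le\bigl|\ln|k_R/k_L|\bigr|\quad\text{on }\mathbb R\setminus(G_L\cup G_R). \tag{21}
$$

In the Klein zone both the real and the imaginary part of $\ln\mathcal R$ are thus controlled. We now show that this is incompatible with $\ln\mathcal R\sim-2i\lambda^2t$ once $t$ is large. For $\delta/2\le D\le\min(d_L,d_R)$ define
$$
\omega(\lambda)=\frac{\bigl(s-\sqrt{s^2-1}\bigr)^2}{\sqrt{(\lambda-\lambda_1)(\lambda-\lambda_4)}},\qquad s=\frac{\lambda-\lambda_*}{D}.
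$$
This function is analytic off $[\lambda_1,\lambda_4]$, real on the rest of the real axis, and asymptotic to $D^2/4\lambda^3$. By its Cauchy representation, the moments of $\operatorname{Im}\omega$ of orders $0$, $1$ and $2$ are $0$, $0$ and $-\pi D^2/4$.

The function $\ln\mathcal R-2i\theta$ is analytic in $\mathbb C_+$ and continuous on its closure, including infinity. So $\int_{\mathbb R}\omega\,(\ln\mathcal R-2i\theta)\,d\lambda=0$. The real part of this identity is
$$
\frac\pi2D^2\,t=\int_{\mathbb R}\bigl(\operatorname{Im}\omega\,\arg\mathcal R-\operatorname{Re}\omega\,\ln|\mathcal R|\bigr)d\lambda . \tag{22}
$$
By (20) and (21),
$$
\Bigl|\frac\pi2D^2t+\int_{G_L\cup G_R}\operatorname{Re}\omega\,\ln|\mathcal R|\,d\lambda\Bigr|\le\mathcal E_D,\qquad
\mathcal E_D=\int_{\mathbb R}|\omega|\Bigl(\frac\pi2+\Bigl|\ln\Bigl|\frac{k_R}{k_L}\Bigr|\Bigr|\Bigr)d\lambda. \tag{23}
$$
For $D=\delta/2$ the function $\omega$ is purely imaginary on both cuts, so the integral over them vanishes. We obtain the explicit bound
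$$
T^*\le\frac{8}{\pi\delta^2}\,\mathcal E_{\delta/2}<\infty , \tag{24}
$$
which completes the proof of (ii).

To estimate $\mathcal E_D$, put $e_R=|1+sD/d_R|$ and $e_L=|1-sD/d_L|$. Then
$$
|\omega|\,d\lambda\le\frac{D}{\sqrt{d_Ld_R}}\,\frac{\min(1,s^{-2})}{\sqrt{e_Le_R}}\,ds,\qquad
\Bigl|\frac{k_R}{k_L}\Bigr|^2=\frac{d_Re_R}{d_Le_L}\,\Bigl|\frac{s+\delta/2D}{s-\delta/2D}\Bigr| .
$$
The ratios $D/d_j$ and $\delta/2D$ lie in $(0,1]$, and the square-root and logarithmic singularities are integrable uniformly in them. Therefore
$$
\mathcal E_D\le KD\,\frac{1+|\ln(d_L/d_R)|}{\sqrt{d_Ld_R}} \tag{25}
$$
with an absolute constant. This gives the upper bounds in (5) and (6).

### C. Case (F): lifespan near the threshold

It remains to prove the lower bound in (6). Let the depths be positive, and let the constants depend only on them. By (5) it suffices to consider small $\delta$. Suppose that $T^*\le\tau/\delta$, where $\tau<1$ is a small constant to be chosen.

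We use (23) with $D=\delta/\tau$, taking $\delta$ so small that $D\le\min_j\sqrt{h_j}$. On the cuts, $-\operatorname{Re}\omega$ has the sign of $s$ for $|s|<1$ and vanishes for $|s|>1$. By (19) and the monotonicity of $a$,
$$
\ln|\mathcal R|\le-|k_R|\,a(\lambda_2)\ \text{ on }G_R,\qquad \ln|\mathcal R|\ge|k_L|\,|a(\lambda_3)|\ \text{ on }G_L .
$$
Thus $-\operatorname{Re}\omega\,\ln|\mathcal R|\ge0$ on both cuts. On the part of $G_j$ where $3/4\le|s|\le1$, we have $|k_j|\ge\sqrt D/K$ and $\int|\operatorname{Re}\omega|\,d\lambda\ge D/K$. Equations (23) and (25) then give, for all $t<T^*$,
$$
a(\lambda_2)+|a(\lambda_3)|\le K\bigl(t\sqrt D+D^{-1/2}\bigr)\le K\sqrt{\tau/\delta}.
$$
In the Klein zone $|k_j|\le K\sqrt\delta$. We can therefore fix $\tau$, independently of $\delta$, so that $|k_ja|\le\pi/4$ throughout that zone.

By (9), one of $\psi_\pm$ then has argument at most $\pi/4$ in absolute value there, and both have real part $C>0$. On the rest of the real axis $\operatorname{Re}(\psi_+\psi_-)>0$. This follows from (19) on the cuts, and from $\operatorname{Re}(\psi_+\psi_-)=C^2+k_Lk_RS^2$ outside $[\lambda_1,\lambda_4]$. The product has no zeros and tends to $1$ at infinity, so the maximum principle gives
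$$
|\arg(\psi_+\psi_-)|\le3\pi/4\quad\text{in }\mathbb C_+. \tag{26}
$$

By (17), $X(t)$ is bounded. Choose $t_n\to T^*$ with $X(t_n)\to x_*$, and divide $(C,S)$ by its maximum on a large circle. The maximum principle, applied to this row inside the circle and to its product with $\Lambda$ outside, gives a subsequence converging to a nonzero real $v\in\mathcal V_0(x_*,T^*)$.

The function $F=v_R^+v_L^-$ is not identically zero and inherits (26). Harnack's inequality for $\operatorname{Re}F^{2/3}$ gives, for each real $\lambda_0$,
$$
|F(\lambda_0+iy)|\ge K^{-1}\min(y,1/y)^{3/2}.
$$
Hence $v\notin\mathcal V_{-1}$, and $v_1,v_2$ have no common zero. Any $v'\in\mathcal V_{-1}$ satisfies $v\wedge v'=0$, so $v'=\varphi v$ with $\varphi$ entire. Multiplication by $\Lambda$ shows that $\varphi\to0$ at infinity, so $v'=0$. Thus $(x_*,T^*)$ is regular, and $X(t)\to x_*$ because $u$ is bounded near that point.

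Finally, $C(x,t,\lambda_2)>0$ for $x\ge X(t)$ and $C(x,t,\lambda_3)>0$ for $x\le X(t)$. The continuation principle leaves no singular point at time $T^*$, which is a contradiction. So $T^*>\tau/\delta$, and (iii) is proved.

## V. Smooth steps, dam break and piston

### A. Smooth steps

One might suspect that the singularity comes from the infinite sharpness of the step. We now prove (iv), which shows that it does not.

Let $\delta>0$, and let the data be smooth and equal to (2) for $|x|\ge\ell$. Suppose that there is a global smooth solution whose deviations from the two constant states decay, with all derivatives, faster than any power of $|x|$, uniformly on bounded time intervals.

Let $\psi_\pm$ be the solutions of (7) that at $t=0$ equal $e^{ik_Rx}$ for $x\ge\ell$ and $e^{-ik_Lx}$ for $x\le-\ell$, respectively. They are entire functions of $(\lambda,k_R)$ and $(\lambda,k_L)$, and at each time they are multiples of the Jost solutions. The usual Volterra estimates on a half-line (see Ref. [11], Sec. 2) show that $\psi_\pm e^{\mp i\theta}$ have nonzero limits as $\lambda\to\infty$ in the closed upper half-plane, locally uniformly in $(x,t)$. Equation (9) still holds. We define $X(t)$ and $\mathcal R$ as before, but $\psi_\pm$ may now have zeros.

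• *The number of zeros is bounded in time.* Let $Z$ be the number of zeros of $\psi_+(X,t,\cdot)$ in $\mathbb C_+$. Let $Z'$ be the total order of its real zeros, all of which lie on $G_R$, where $\psi_+$ is real. Let $\vartheta$ be a branch of $\arg\psi_+$ on $\mathbb R\setminus G_R$ such that $\vartheta-\theta$ is continuous in $t$ and through $\lambda=\infty$. The argument principle gives
$$
2\pi Z+\pi Z'=\vartheta(t,\lambda_1-0)-\vartheta(t,\lambda_2+0).
$$
By (9), $\vartheta(t,\lambda)-\vartheta(0,\lambda)$ is the increment of $\arg\psi_+(x,0,\lambda)$ over $0\le x\le a$, for $\lambda$ near $\lambda_1$ or $\lambda_2$. The contribution of $x\le\ell$ is bounded by Sturm comparison. That of $x\ge\ell$ is $k_R\max(a-\ell,0)$, which vanishes as $\lambda\to\lambda_{1,2}$. So $Z$ and $Z'$ are bounded independently of $t$. The same holds for $\psi_-$.

• *Analogues of (20) and (21) hold.* For real $\lambda\notin G_L$ write $\psi_+=\beta\psi_-+\alpha\bar\psi_-$, with $\alpha$ and $\beta$ independent of $(x,t)$. Then $|\mathcal R-\beta|=|\alpha|$, and the Wronskians at $t=0$ give
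$$
|\beta|^2-|\alpha|^2=-\frac{\operatorname{Re}k_R}{k_L},\qquad |\alpha|+|\beta|\le K\frac{1+|\lambda|}{|k_L|}.
$$
Outside the cuts, $\bigl|\ln|\mathcal R|\bigr|$ is therefore bounded by a time-independent function that is bounded at infinity and has only logarithmic singularities. On $[\lambda_1,\lambda_*]$ we have $|\beta|\ge|\alpha|$, so $\beta\neq0$ and $\operatorname{Re}(\mathcal R/\beta)\ge0$. The symmetric statement holds for $1/\mathcal R$ on $[\lambda_*,\lambda_4]$. At a real zero or pole, $\arg\mathcal R$ jumps by $\pi$ times the order. Hence the oscillation of $\arg\mathcal R$ on $[\lambda_1,\lambda_4]$ is bounded in time.

Now remove the zeros and poles of $\mathcal R$ in $\mathbb C_+$ with Blaschke factors. On the real axis each factor leaves $|\mathcal R|$ unchanged and adds at most $2\pi$ to the oscillation of the argument. The resulting function satisfies (22), since logarithmic singularities on the axis do not affect the contour integration. An additive constant in the argument does not contribute, because $\int\operatorname{Im}\omega\,d\lambda=0$. For $D=\delta/2$ the right side of (22) is bounded in time, while the left side is $\pi\delta^2t/8$. This contradiction proves (iv).

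### B. Dam break and piston problems

The dam break corresponds to $h_R=u_R=0$. By (ii), its solution is global exactly when $u_L\le2\sqrt{h_L}$. In particular, the excursions of $h$ below zero found in Ref. [9] for $|u_L|<2\sqrt{h_L}$ never produce a singularity.

Next, let a fluid of depth $h_R$ occupy $x>0$ and move with velocity $-V$ toward an impermeable wall at $x=0$. The velocity and the mass flux vanish at the wall, so $u=u_{xx}=0$ there. Differentiating (1) shows by induction that all even derivatives of $u$ and all odd derivatives of $h$ vanish at $x=0$.

An admissible flow that is smooth up to the wall therefore extends by reflection to a solution of the Riemann problem with $h_L=h_R$ and $u_L=-u_R=V$. Conversely, the solution of that problem is symmetric, by uniqueness. Here $\delta=V-2\sqrt{h_R}$, so **the piston flow is global if and only if $V\le2\sqrt{h_R}$.** For $h_R>0$, its lifespan just above the threshold is of order $(V-2\sqrt{h_R})^{-1}$.

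For these faster pistons, Ref. [9] proposed a stationary cnoidal wave next to the wall. With an impermeable wall the flow breaks down before any long-time regime is reached. The simulations of Ref. [9] represent the piston by a repulsive potential. That is a different evolution problem, to which our result does not apply.

## VI. Conclusion

We have constructed the unique admissible solution of the Riemann problem for the positive-dispersion KB system and determined when it is global. In cases (A)–(E) it is real-analytic for all $t>0$, as the modulation theory of Ref. [9] presupposes. Case (F) has no smooth long-time wave pattern: the solution blows up, at a time whose order is given by (6). Since smoothed steps also break down, the failure of simulations in this regime has a cause in the equation itself. The analogy with the defocusing NLS equation thus ends exactly at $u_L-u_R=2(\sqrt{h_L}+\sqrt{h_R})$.

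We have not proved convergence to the modulated waves in cases (A)–(E), nor determined the local profile of the singularity. The representation (16) is a starting point for both questions.
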